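\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of $0.625$-Robustness under Competitive Subsidies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents repeatedly share a resource without money, a mechanism can be judged by the fraction of her ideal utility that each agent can secure against arbitrary behavior of the others. Lin, Fikioris, Banerjee and Tardos proved that their Competitive Subsidy Mechanism secures a fraction $5/8-O(\sqrt{\log T/T})$ over $T$ rounds. Their proof passes through several concentration bounds to a linear program and a linear-fractional program, which are then solved by examining extreme points.

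We give a one-page proof that uses neither optimization nor tail bounds. It consists of a one-round estimate, which comes down to $k(k-1)\ge0$ for integers $k$, and the second moment of one martingale. The proof covers all fair shares and all payment constants, and it improves the error term to an explicit $O(1/\sqrt T)$.
\end{abstract}

\section{Introduction}

Suppose that $n$ research groups share an instrument which can serve one of them per day, and that no money may change hands. Each group privately learns how much it values each day, and each is entitled to a \emph{fair share} $\alpha_i$ of the $T$ days. A group can hardly ask for more than its own favorite $\alpha_i$-fraction of the days, and the value of these days is called its \emph{ideal utility}. A strategy is \emph{$\lambda$-robust} if it earns a $\lambda$-fraction of the ideal utility whatever the other groups do.

Lin, Fikioris, Banerjee and Tardos~\cite{LFBT26} obtained $\lambda=5/8-o(1)$ with a very simple mechanism. Agents hold artificial credits and only decide whether to bid. One of the $k$ bidders wins at random and pays $\bar b\,k/(k+1)$ credits, where $\bar b=8/3$. The robust strategy is to bid on one's favorite days. In this paper we show that the analysis can be as simple as the mechanism.

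\subsection{Our Results}

We give a new proof of the main theorem of~\cite[Theorem~3.1]{LFBT26}, with the explicit robustness factor
\[
\frac58-\sqrt{\frac{2}{\alpha_iT}}-\frac{3n}{2T}.
\]
The same argument yields the share-dependent factor of~\cite[Theorem~A.7]{LFBT26}, for every $\bar b>0$ rather than $\bar b\ge2$. A few more lines give their high-probability guarantee (Theorem~\ref{thm:whp}). We do not revisit their results on equilibria or on other payment rules.

Here is the argument without its error terms. Let $\tau$ be the number of rounds for which the agent's budget lasts. In suitable units, let $X$ be her spending and $Y$ the spending of her opponents during those rounds. Looking at a single round shows that, on average,
\[
\text{her total utility}\ \ge\ (\text{ideal utility per round})\cdot(\tau-Y)
\qquad\text{and}\qquad
X+\tfrac23Y\le\tau .
\]
The budgets give $Y\le 3T/8$, and either $\tau=T$ or $X\ge 3T/4$. In the first case $\tau-Y\ge 5T/8$. In the second, $\tau-Y\ge X-Y/3\ge 3T/4-T/8=5T/8$.

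The original proof records, for every $k$, how often exactly $k$ opponents bid, and minimizes over these frequencies separately in the two cases. We record only total payments, so there is nothing to minimize. Moreover, the first inequality above is needed only in expectation, and the budget constraints hold on every sample path. Thus only one random fluctuation has to be controlled, and a variance bound suffices. The reduction from utilities to numbers of wins also disappears.

\subsection{Related work}

Repeated allocation with artificial payments was studied by Guo, Conitzer and Reeves~\cite{GCR09}. Gorokh, Banerjee and Iyer~\cite{GBI21} introduced ideal utility and proved $1/2$-robustness for a repeated first-price auction. The factor $1/2$ was later obtained for reusable resources~\cite{BFT23}, under dynamic max-min fairness~\cite{FBT25}, and with strategies that also form an equilibrium~\cite{LBFT26}. Lin, Hall, Fikioris, Banerjee and Tardos~\cite{LHFBT25} reached $2-\sqrt2$ with randomized first-price bids. Their proof tracks the agent's utility, her spending and her opponents' spending by martingales.

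The closest work is~\cite{LFBT26}, which contains the only earlier proof of the theorem that we know. From it we take the conditioning on the opponents' current bids, the formulas for the expected payments in a round, and the split according to whether the agent exhausts her budget. Charging lost rounds to the opponents' budgets is an older idea, found in~\cite{GBI21,BFT23}. What we add is Lemma~\ref{lem:round} and the one-martingale argument built on it. The lemma can be viewed as a common dual certificate for the two programs of~\cite{LFBT26}: it is tight when at most one opponent bids, which is the worst case identified there.

More recently, Cs\'oka~\cite{Cso26} showed that in the first-price auction an agent with quantile function $Q$ can asymptotically secure $\int_0^1Q(u)u^{1/\alpha_i-1}\,du$ per round. Restricting the integral to $[1-\alpha_i,1]$ and applying Chebyshev's integral inequality shows that this is at least $1-1/e>5/8$ times her ideal utility. That result uses a different mechanism, with bids that adapt to the remaining budgets and time, and it does not give the theorem considered here.

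\section{Preliminaries}

We use the model of~\cite{LFBT26}. There are $n$ agents with fair shares $\alpha_j>0$ summing to $1$, and one item in each of $T$ rounds. In round $t$, agent $j$ privately observes her value $V_j[t]\in[0,1]$, which has distribution $\mathcal F_j$. All values are independent. Her utility $U_j[t]$ is $V_j[t]$ if she receives the item and $0$ otherwise. In asymptotic statements, $n$, the shares and the distributions are fixed and $T\to\infty$.

\begin{definition}[Ideal utility]\label{def:ideal}
The \emph{ideal utility} $v_i^*$ of agent $i$ is the maximum of $\E[V\rho(V)]$ over measurable $\rho:[0,1]\to[0,1]$ with $\E[\rho(V)]\le\alpha_i$, where $V\sim\mathcal F_i$.
\end{definition}

The maximum is attained by the indicator $\rho_i$ of the top $\alpha_i$-quantile of $\mathcal F_i$, with a fractional value at the threshold if there is an atom. Thus
\begin{equation}\label{eq:rho}
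\E[\rho_i(V)]=\alpha_i
\qquad\text{and}\qquad
\E[V\rho_i(V)]=v_i^* .
\end{equation}

\begin{definition}[$\lambda$-robust]
A strategy of agent $i$ is \emph{$\lambda$-robust} if $\frac1T\sum_{t=1}^T\E[U_i[t]]\ge\lambda v_i^*$ against all strategies of the other agents.
\end{definition}

The other agents may collude, randomize, and use everything that happened in earlier rounds. Bids are simultaneous, so they cannot use agent $i$'s current value or coin flips, or the mechanism's current lottery. We write $\E_t$ for expectation conditioned on rounds $1,\dots,t-1$ together with the round-$t$ bids of all agents other than $i$.

\section{\texorpdfstring{$0.625$}{0.625}-robustness}\label{sec:main}

Mechanism~\ref{mech} states the rules. We write $P_j[t]$ for the payment of agent $j$ in round $t$. Every payment is less than $\bar b$, and an agent's last payment may leave her budget negative.

\begin{algorithm}[ht]
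\caption{Competitive Subsidy Mechanism~\cite{LFBT26}}\label{mech}
\KwIn{shares $\alpha_1,\dots,\alpha_n$, horizon $T$, payment constant $\bar b>0$}
Each agent $j$ starts with a budget of $\alpha_jT$ credits\;
\For{$t=1,\dots,T$}{
Each agent with a positive budget chooses whether to bid; $S[t]$ is the set of those who do\;
If $S[t]\neq\emptyset$, a uniformly random member of $S[t]$ receives the item and pays $\bar b\,\frac{|S[t]|}{|S[t]|+1}$ from her budget\;
}
\end{algorithm}

\begin{definition}[$\alpha_i$-aggressive strategy~\cite{FBT25,LFBT26}]
In every round $t$ that she starts with a positive budget, agent $i$ bids with probability $\rho_i(V_i[t])$, using a fresh coin.
\end{definition}

From now on we fix an agent $i$, write $\alpha=\alpha_i$ and $v^*=v_i^*$, and set
\[
c=\frac{3(1-\alpha)}{(3-\alpha)\bar b},
\qquad
\lambda^*=\min\left\{1-c,\ \frac2{\bar b}-\frac c3\right\}
=\min\left\{1-\frac{3(1-\alpha)}{(3-\alpha)\bar b},\ \frac{5-\alpha}{(3-\alpha)\bar b}\right\}.
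\]
If $\bar b=8/3$, then $c\le1/\bar b=3/8$, and so $\lambda^*\ge\min\{1-\frac38,\ \frac34-\frac18\}=\frac58$.

\begin{theorem}\label{thm:main}
In Mechanism~\ref{mech}, the $\alpha$-aggressive strategy is $\lambda$-robust for
\[
\lambda=\lambda^*-\sqrt{\frac{2}{\alpha T}}-\frac{3n}{2T}.
\]
In particular, for $\bar b=8/3$ it is $\bigl(\frac58-O(1/\sqrt T)\bigr)$-robust.
\end{theorem}

Let agent $i$ play this strategy against arbitrary strategies of the others. Since budgets never increase, the rounds that she starts with a positive budget are $1,\dots,\tau$ for some $\tau\le T$. Whether $t\le\tau$ is known before round $t$. For $t\le\tau$, define the rescaled payments
\[
X_t=\frac{2}{\alpha\bar b}\,P_i[t],
\qquad
Y_t=\frac{3}{(3-\alpha)\bar b}\sum_{j\ne i}P_j[t],
\qquad
Z_t=X_t+\tfrac23Y_t ,
\]
and let all three be $0$ for $t>\tau$. The next lemma says that the opponents pay for the utility they deny her, and that the more they spend, the less she can be made to spend.

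\begin{lemma}\label{lem:round}
In every round $t\le\tau$, we have $\E_t[U_i[t]]\ge v^*\,(1-\E_t[Y_t])$ and $\E_t[Z_t]\le1$.
\end{lemma}

\begin{proof}
Let $k\ge 0$ be the number of other agents who bid in round $t$. By~\eqref{eq:rho}, agent $i$ bids with probability $\alpha$. If she bids, she wins with probability $\frac1{k+1}$, and the winner pays $\bar b\,\frac{k+1}{k+2}$. If she does not, the others pay $\bar b\,\frac{k}{k+1}$ in total. Therefore
\[
\E_t[U_i[t]]=\frac{v^*}{k+1},
\qquad
\E_t[X_t]=\frac2{k+2},
\qquad
\E_t[Y_t]=\frac{3-3\alpha}{3-\alpha}\cdot\frac{k}{k+1}+\frac{2\alpha}{3-\alpha}\cdot\frac{3k}{2(k+2)} .
\]
The last expression is a weighted average of $\frac{k}{k+1}$ and $\frac{3k}{2(k+2)}$. The second of these minus the first is $\frac{k(k-1)}{2(k+1)(k+2)}$, which is nonnegative because $k$ is an integer. Hence
\[
\frac{k}{k+1}\ \le\ \E_t[Y_t]\ \le\ \frac{3k}{2(k+2)} .
\]
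The lower bound gives $1-\E_t[Y_t]\le\frac1{k+1}$, and the upper bound gives $\E_t[Z_t]\le\frac2{k+2}+\frac{k}{k+2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=\sum_tX_t$, $Y=\sum_tY_t$ and $M=\sum_t(Z_t-\E_t[Z_t])$, with sums over $t=1,\dots,T$. Summing the two parts of Lemma~\ref{lem:round} over $t\le\tau$, and taking expectations in the first, we get
\begin{equation}\label{eq:sum}
\sum_t\E[U_i[t]]\ \ge\ v^*\,\E[\tau-Y]
\qquad\text{and}\qquad
X+\tfrac23Y\ \le\ \tau+M .
\end{equation}

Each agent $j\ne i$ pays at most $\alpha_jT+\bar b$ in total, so $Y\le cT+\frac32n$. If $\tau=T$, this gives $\tau-Y\ge(1-c)T-\frac32n$. If $\tau<T$, then agent $i$ has paid at least $\alpha T$, so $X\ge2T/\bar b$, and~\eqref{eq:sum} gives
\[
\tau-Y\ \ge\ X-\tfrac13Y-M\ \ge\ \Bigl(\frac2{\bar b}-\frac c3\Bigr)T-\frac n2-M .
\]
In both cases,
\begin{equation}\label{eq:path}
\tau-Y\ \ge\ \lambda^*T-\tfrac32n-|M| .
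\end{equation}

It remains to bound $\E|M|$. We have $X_t\le2/\alpha$ and $\frac23Y_t\le1$, and at most one of them is nonzero. So $0\le Z_t\le2/\alpha$, and $\E[Z_t^2]\le\frac2\alpha\E[Z_t]\le\frac2\alpha$ by Lemma~\ref{lem:round}. The summands of $M$ are martingale differences, hence orthogonal, and
\[
(\E|M|)^2\ \le\ \E[M^2]\ =\ \sum_t\E\bigl[(Z_t-\E_t[Z_t])^2\bigr]\ \le\ \sum_t\E[Z_t^2]\ \le\ \frac{2T}\alpha .
\]
Take expectations in~\eqref{eq:path}, substitute into the first inequality of~\eqref{eq:sum}, and divide by $T$.
\end{proof}

This completes the proof of the main theorem. Since~\eqref{eq:path} holds on every sample path, it also yields the high-probability guarantee of~\cite[Theorem~A.7]{LFBT26}. We give the short derivation in Appendix~\ref{app}.

\begin{theorem}\label{thm:whp}
If agent $i$ plays the $\alpha$-aggressive strategy in Mechanism~\ref{mech}, then against any strategies of the other agents, with probability at least $1-4/T^2$,
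\[
\frac1T\sum_{t=1}^TU_i[t]\ \ge\ \lambda^*v^*-7\sqrt{\frac{\ln T}{T}}-\frac{3n}{2T}.
\]
\end{theorem}

\begin{remark}
The error in Theorem~\ref{thm:main} must depend on both $n$ and $\alpha$, so the same is true of the constant hidden in the $O(\cdot)$ of~\cite{LFBT26}. Take $\bar b=8/3$. If there are $2T$ opponents who bid whenever allowed, then at least $T$ of them bid in every round, and agent $i$ earns at most a $1/(T+1)$ fraction of her ideal utility. If instead $\alpha=4/(3T)$ and her values are $\mathrm{Bernoulli}(\alpha)$, then one win exhausts her budget. Even unopposed, she earns only a fraction $\frac34(1-(1-\alpha)^T)\to\frac34(1-e^{-4/3})<0.56$.
\end{remark}

\appendix

\section{Deferred Proofs from Section~\ref{sec:main}}\label{app}

We use the Azuma--Hoeffding inequality~\cite{Azu67}: if $D_1,\dots,D_T$ are martingale differences with $|D_t|\le R$, then $\Pr(|\sum_tD_t|\ge s)\le2\exp(-s^2/(2TR^2))$ for all $s\ge0$. For $s=2R\sqrt{T\ln T}$ the bound is $2/T^2$.

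\begin{proof}[Proof of Theorem~\ref{thm:whp}]
Values are at most $1$, so $v^*\le\alpha\le1$. Let $A_t=U_i[t]+v^*Y_t$. At most one of the two summands is nonzero, so $0\le A_t\le\frac32$. Also $A_t=0$ for $t>\tau$, and $\E_t[A_t]\ge v^*$ for $t\le\tau$ by Lemma~\ref{lem:round}. With $N=\sum_t(A_t-\E_t[A_t])$, inequality~\eqref{eq:path} gives
\[
\sum_tU_i[t]\ \ge\ v^*(\tau-Y)+N\ \ge\ \lambda^*v^*T-\tfrac32n-\alpha|M|-|N| .
\]
The increments of $\alpha M$ and of $N$ are bounded in absolute value by $2$ and $\frac32$, respectively. So with probability at least $1-4/T^2$, both $\alpha|M|\le4\sqrt{T\ln T}$ and $|N|\le3\sqrt{T\ln T}$. Dividing by $T$ gives the claim.
\end{proof}

\end{document}
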